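\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Spanning polygons with distinct slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large planar sets with no three collinear points that can be visited by a closed polygon with pairwise non-parallel sides. The only exceptions are the affinely regular polygons with an even number of vertices. This settles, for large sets, the closed form of a problem of Jamison whose path form was solved by Kleitman and Pinchasi. We also determine the large subsets of abelian groups that have a cyclic ordering with distinct consecutive sums, which answers a question of Sun for large sets.
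\end{abstract}

\maketitle

\section{Introduction}

A finite set $P\subset\mathbb{R}^2$ is in \emph{general position} if no three of its points are collinear. A \emph{direction cycle} of $P$ is a cyclic ordering $p_1,\dots,p_n$ of all of its points such that no two of the segments
\[p_1p_2,\ p_2p_3,\ \dots,\ p_{n-1}p_n,\ p_np_1\]
are parallel. The segments may cross. Which sets have a direction cycle?

Ungar \cite{U} proved that $n$ non-collinear points determine at least $n-1$ directions. Jamison \cite{J2} showed that $n-1$ different directions can be found on the edges of a spanning tree, and he conjectured that in general position the tree can be taken to be a path. Kleitman and Pinchasi \cite{KP} proved this, even with any prescribed caterpillar in place of the path. For large $n$, the existence of the path also follows from a recent theorem of Bowtell, Montgomery, M\"uyesser and Pokrovskiy \cite{BMMP}: every proper edge-coloring of $K_n$ with at least $n$ colors has a Hamilton path with no repeated color.

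These results do not give a cycle. A set of $n\ge3$ points in general position always determines at least $n$ directions, but this is not enough. If the vertices of a regular $n$-gon are labeled in order by $\mathbb{Z}_n$, then the direction of the chord $ab$ corresponds to $a+b$. A direction cycle would use each sum once, so that
\[\sum_{s\in\mathbb{Z}_n}s=2\sum_{a\in\mathbb{Z}_n}a,\]
and this is false for even $n$. The same obstruction applies to any \emph{affinely regular polygon}, by which we mean the image of the vertex set of a regular polygon under an invertible affine map. Our main result is that large sets have no other obstruction.

\begin{theorem}\label{th:main}
There is an $n_0$ with the following property. A set of $n\ge n_0$ points in general position in $\mathbb{R}^2$ has a direction cycle if and only if it is not an affinely regular polygon with $n$ even.
\end{theorem}

In higher dimensions there are no exceptions.

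\begin{corollary}\label{cor:space}
Every set of $n\ge n_0$ points in $\mathbb{R}^d$, not all coplanar and no three collinear, has a direction cycle.
\end{corollary}

For points on a conic, the problem is one about sums in a group. Call a finite subset $A$ of an abelian group \emph{harmonious} if it has a cyclic ordering in which the $|A|$ sums of consecutive elements are distinct. Beals, Gallian, Headley and Jungreis \cite{BGHJ} determined the finite abelian groups that are themselves harmonious. Sun \cite{S} raised the question for arbitrary subsets, and conjectured a positive answer under conditions that hold, for example, in all groups of odd order. M\"uyesser and Pokrovskiy \cite{MP} treated subsets that omit very few elements of a large group. We give the answer for all large subsets.

\begin{theorem}\label{th:groups}
There is an $n_0$ with the following property. A finite subset $A$ of an abelian group, with $|A|\ge n_0$, fails to be harmonious if and only if one of the following holds.
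\begin{itemize}
\item $A$ is a coset of a finite subgroup whose Sylow $2$-subgroup is cyclic and nontrivial.
\item $A$ is a coset of an elementary abelian $2$-subgroup, or is obtained from such a coset by adding one element, deleting two elements, or deleting three elements.
\end{itemize}
\end{theorem}

The second family comes from the parity obstruction of Maamoun and Meyniel \cite{MM}.

A theorem of Montgomery, Pokrovskiy and Sudakov \cite{MPS} reduces Theorem \ref{th:main} to the case in which almost $n$ directions each pair up almost all of the points. Jamison \cite{J1} proved that $n$ points in general position with exactly $n$ directions form an affinely regular polygon, and Pilatte \cite{Pi} classified the sets with $n+1$ directions. We need a stability theorem in which a small proportion of the pairs may have arbitrary directions.

\begin{theorem}\label{th:stability}
For each $\eta>0$ there is an $\eps>0$ such that the following holds for all large $n$. Let $P$ be a set of $n$ points in general position, and suppose that more than $(1-\eps)n$ directions are each determined by more than $(1-\eps)n/2$ pairs of points of $P$. Then there is an affinely regular polygon $R$ with $|P\sd R|\le\eta n$.
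\end{theorem}

See Solymosi \cite{So} for related results that find many points on a conic under different hypotheses.

We have not computed $n_0$, and our arguments say nothing about small sets. We expect that these behave in the same way.

\begin{conjecture}
Theorem \ref{th:main} holds with $n_0=3$.
\end{conjecture}

\section{Notation and definitions}

An edge-coloring is \emph{proper} if adjacent edges have different colors, and a subgraph is \emph{rainbow} if its edges have distinct colors. We color the pairs of a set in general position by their directions, and the pairs of a subset of an abelian group by their sums. Both colorings are proper, and in both cases we seek a rainbow Hamilton cycle.

Given a proper coloring of $K_n$ and $0<\eps<1$, a color is \emph{popular} if it has more than $(1-\eps)n/2$ edges. The coloring is \emph{$\eps$-extremal} if the number $m$ of popular colors exceeds $(1-\eps)n$. In that case, counting edges gives
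\begin{equation}\label{eq:extremal}
m<\frac{n}{1-\eps},\qquad \#\{\text{edges whose color is not popular}\}\le\eps n^2.
\end{equation}
An $\eps$-extremal coloring is also $\eps'$-extremal for $\eps<\eps'<1$.

For a finite subset $A$ of an abelian group, $\Sigma A$ denotes the sum of its elements. We call a group \emph{Boolean} if it is an elementary abelian $2$-group. Recall that a finite abelian group $H$ has $\Sigma H\ne0$ exactly when its Sylow $2$-subgroup is cyclic and nontrivial.

\section{Proof of Theorem \ref{th:stability}}

The proof uses the allowable sequence of $P$, in the sense of Goodman and Pollack \cite{GP}. Where this sequence is locally perfect, the converse of Pascal's theorem gives a conic; compare \cite{J1} and the triangular grids of Green and Tao \cite{GT}. The main task is to show that one of these local conics spreads to almost all of $P$, although the sequence has a positive density of defects.

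\subsection{Finding a conic}

Let $P$ be $\eps$-extremal, with $\eps\le1/4$ fixed and $n$ large. List the angles of the popular directions as an increasing sequence $(\theta_t)_{t\in\mathbb{Z}}$ with $\theta_{t+m}=\theta_t+\pi$. For a generic angle $\theta$, order the points $p\in P$ by the value of $\langle p,(-\sin\theta,\cos\theta)\rangle$. As $\theta$ passes through a direction determined by $P$, the two points of each pair with that direction are adjacent and exchange places. Since no three points are collinear, nothing else changes.

The \emph{position} of $p$ at \emph{time} $t$ is its rank in this order for $\theta$ slightly less than $\theta_t$. Its \emph{partner} at time $t$, if there is one, is the point $q$ for which $pq$ has direction $\theta_t$. A \emph{cell} is a pair $(i,t)$ with $1\le i\le n$ and $t\in\mathbb{Z}$. If $p$ has position $i$ at time $t$, then the \emph{weight} of the cell $(i,t)$ is the sum of
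\begin{itemize}
\item the number of exchanges involving $p$ at angles in $(\theta_t,\theta_{t+1})$,
\item $1$ if $p$ has no partner at time $t$, and
\item $1$ if $i\in\{1,n\}$.
\end{itemize}
A point in a cell of weight $w$ moves by at most $1+w$ positions in the next step. By \eqref{eq:extremal}, the total weight over $m$ consecutive times is at most
\begin{equation}\label{eq:weight}
2\eps n^2+\eps nm+2m\le4\eps n^2.
\end{equation}

Fix an integer $M\ge10$, and let $L=10M$. Call $(i,t)$ \emph{regular} if all cells $(i',t')$ with $|i'-i|\le L$ and $t\le t'\le t+L$ have weight zero.

\begin{lemma}\label{lem:local}
If $(i,t)$ is regular, then the $2M+1$ points whose positions at time $t$ are within $M$ of $i$ lie on a nondegenerate conic.
\end{lemma}

\begin{proof}
Regularity implies that $1<i-L$ and $i+L<n$. Follow the points that start within $2M$ of $i$ for $2M$ steps. They and their partners stay in cells of weight zero, so each takes part in exactly one exchange per step. Suppose that $p$ moves right by an exchange with $q$. At the next time $q$ is the left neighbor of $p$, and it cannot be the partner of $p$ again, so $p$ moves right once more. Hence each of these points moves steadily right or steadily left. The two kinds alternate at time $t$.

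Choose $i'\in\{i-1,i\}$ to be the position of a point moving right. For $|j|<M$, let $r_j$ and $l_j$ be the points in positions $i'+2j$ and $i'+2j+1$ at time $t$. If $j\le k$, then $r_j$ and $l_k$ are partners at time $t+k-j$, so the direction of $r_jl_k$ depends only on $k-j$. For $-M<j<k\le M-3$, the hexagon
\[r_j,\ l_{k+1},\ r_{j+2},\ l_{k+2},\ r_{j+1},\ l_k\]
therefore has three pairs of parallel opposite sides. By the converse of Pascal's theorem its vertices lie on a conic, which is nondegenerate by general position.

Changing $j$ or $k$ by one preserves five vertices, and five points in general position lie on a unique conic. So all of these hexagons lie on the same conic, and their vertices include all of the required points.
\end{proof}

\begin{lemma}\label{lem:conic}
Let $0<\eta\le1/10$. If $\eps$ is small enough in terms of $\eta$, and $n$ is large, then some nondegenerate conic contains at least $(1-2\eta)n$ points of $P$.
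\end{lemma}

\begin{proof}
Take $M=\lceil2000/\eta\rceil$. Write $\delta=2000\eps$, and choose $\eps$ so small that
\begin{equation}\label{eq:delta}
625(2L+1)^2\delta\le\eta/20.
\end{equation}

{\bf Choosing a starting cell:} For a cell $z$ and an integer $r\ge1$, let $w(z,r)$ be the total weight of the cells that have time in $[0,5m)$ and lie within $\ell^\infty$-distance $r$ of $z$. We claim that some $z_0=(i_0,t_0)$ with $0\le t_0<m$ satisfies
\begin{equation}\label{eq:maximal}
w(z_0,r)\le\delta r^2\qquad\text{for all }r\ge1.
\end{equation}
This is the usual Vitali covering argument. If the claim fails, then each of these $nm$ cells is the center of a square that violates \eqref{eq:maximal}. Select disjoint squares greedily, largest first. After their radii are tripled, the selected squares cover all of the centers. By \eqref{eq:weight},
\[nm\le\sum(6r+1)^2\le49\sum r^2\le49\cdot20\eps n^2/\delta<n^2/2,\]
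which is a contradiction.

Since $\delta L^2<1$, the cell $z_0$ is regular. Let $\Gamma$ be the conic that Lemma \ref{lem:local} assigns to it.

Starting from $m$ and repeatedly halving and rounding up, we obtain integers $T_0<\dots<T_J=m$ with $M<T_0\le2M$ and $T_j/2\le T_{j-1}\le2T_j/3$. Let $t_j=t_{j-1}+T_j$, so that $t_j-t_0\le3T_j$. We show by induction that there is a set $A_j\subset P\cap\Gamma$ of at least $(1-\eta)T_j$ points whose positions at time $t_j$ are within $15T_j$ of $i_0$. This suffices, because $(1-\eta)T_J\ge(1-2\eta)n$.

Lemma \ref{lem:local} supplies $A_0$. Now let $j\ge1$ and $T=T_j$. The set $A_{j-1}$ has at least $T/3$ points, and at time $t_{j-1}$ they are within $10T$ of $i_0$.

{\bf Few points travel far:} Consider any set of points, each of which is within $13T$ of $i_0$ at its own starting time in $[t_{j-1},t_j]$. We claim that all but $625\delta T$ of them stay within $2T$ of their starting positions until time $t_j$.

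Indeed, a point does stay this close if the cells that it occupies from its starting time to time $t_j-1$ have total weight at most $T$. Otherwise, follow it until this total first exceeds $T$. All of the cells counted so far have positions within $15T$ of $i_0$. Different points occupy different cells, so by \eqref{eq:maximal} there are at most $w(z_0,25T)/T\le625\delta T$ such points.

In particular, there is a set $A'\subset A_{j-1}$ with $|A'|\ge T/4$ whose points remain within $12T$ of $i_0$ throughout $[t_{j-1},t_j]$.

{\bf Finding new points on $\Gamma$:} For $p\in A'$ and $t_{j-1}\le t<t_j$, call $(p,t)$ \emph{bad} if the cell of $p$ at time $t$ is not regular, or if fewer than five points of $A'$ are then within $M$ positions of $p$. By \eqref{eq:maximal} and \eqref{eq:delta}, the number of pairs of the first kind is at most
\[(2L+1)^2w(z_0,25T)\le\eta T^2/20.\]
To count the second kind, divide the $24T+1$ possible positions into at most $26T/M$ intervals with at most $M$ positions each. At any one time, an interval holds at most four such points. This gives at most $104T^2/M$ pairs. In total there are at most $\eta T^2/8$ bad pairs, so some $p\in A'$ belongs to at most $\eta T/2$ of them.

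If $(p,t)$ is not bad, then the conic given by Lemma \ref{lem:local} for the cell of $p$ contains five points of $A'$, and so it equals $\Gamma$. Hence $p$ has a partner at time $t$, and this partner lies on $\Gamma$. Since $T\le m$, different times give different partners. We have found at least $(1-\eta/2)T$ points of $P\cap\Gamma$, each within $13T$ of $i_0$ when it meets $p$. All but $625\delta T\le\eta T/2$ of them are within $15T$ of $i_0$ at time $t_j$, and these form $A_j$.
\end{proof}

\subsection{From a conic to a polygon}

The next lemma is a form of a result of Fournier \cite{F}, which is used for a similar purpose in \cite{MPS}. We give the short proof.

\begin{lemma}\label{lem:coset}
Let $A$ be a set of $n$ elements of an abelian group, and let $0<\gamma\le1/20$. Suppose that at least $(1-\gamma)n$ elements $s$ satisfy $|A\cap(s-A)|\ge(1-\gamma)n$. Then there is a coset $R$ of a finite subgroup with $|A\sd R|\le11\gamma n$.
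\end{lemma}

\begin{proof}
The function $f(g)=|(A+g)\setminus A|/n$ is even and subadditive, and
\begin{equation}\label{eq:fsum}
\sum_g(1-f(g))=n.
\end{equation}
Fix one of the given elements $s_0$, and let $D$ consist of the differences $s-s_0$. Then $|D|\ge(1-\gamma)n$. Since $A+s-s_0=s-(s_0-A)$, we have $f\le2\gamma$ on $D$.

Suppose that $f(g)\le1/2$. If $D$ and $g+D$ were disjoint, they would contribute at least $(1-\gamma)(3/2-4\gamma)n>n$ to \eqref{eq:fsum}. Hence $g\in D-D$, and $f(g)\le4\gamma$. As $8\gamma\le1/2$, it follows that $H=\{g:f(g)\le4\gamma\}$ is a subgroup. By \eqref{eq:fsum}, $|H|\le n/(1-4\gamma)\le(1+5\gamma)n$. Finally,
\[\sum_{a\in A}|A\cap(a+D)|=n\sum_{g\in D}(1-f(g))\ge(1-3\gamma)n^2.\]
So some coset $R=a+H$ contains at least $(1-3\gamma)n$ elements of $A$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stability}]
We may assume that $\eta\le1/2$. Apply Lemma \ref{lem:conic} with $\eta'=\eta/57$, taking $\eps\le\eta'$, and let $A$ be the set of points of $P$ on the resulting conic $\Gamma$. After an affine map, $\Gamma$ is $x^2+y^2=1$, $y=x^2$, or $xy=1$. The usual parametrizations identify $\Gamma$ with $\mathbb{R}/2\pi\mathbb{Z}$, $\mathbb{R}$, or $\mathbb{R}^\times$, respectively. With the group written additively, two chords $ab$ and $cd$ are parallel exactly when $a+b=c+d$.

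Each popular direction has at least $(1-\eps)n/2-2\eta'n$ pairs inside $A$. Hence Lemma \ref{lem:coset} applies with $\gamma=5\eta'$, and gives a coset $R$ with $|P\sd R|\le57\eta'n$. Of the three groups, only the circle has finite subgroups of order greater than two, and their cosets are regular polygons.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:groups}}

The two proofs have the same plan. If the coloring is not extremal, we apply the following theorem. Otherwise the set is close to a finite group, and we build the cycle there.

\begin{theorem}[\cite{MPS}]\label{th:MPS}
There is an $\alpha>0$ such that, for $n^{-\alpha}/\alpha\le\eps<1$, every proper coloring of $K_n$ that is not $\eps$-extremal has $(1-\eps)n/2$ edge-disjoint rainbow Hamilton cycles.
\end{theorem}

\subsection{Paths with prescribed sums}

We need two results on matchings. The first is a special case of the random Hall--Paige theorem of M\"uyesser and Pokrovskiy, in its version for disjoint random sets. A subset is \emph{$p$-random} if it contains each element independently with probability $p$. Two sets are \emph{disjoint $p$-random} if each element independently joins the first with probability $p$, the second with probability $p$, and otherwise neither.

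\begin{theorem}[{\cite[Section 4]{MP}}]\label{th:HP}
Fix $0<p\le1/3$ and $\gamma>0$. Let $H$ be an abelian group of order $N$, let $R,R'\subset H$ be disjoint $p$-random sets, and let $S\subset H$ be a $p$-random set independent of them. With probability $1-o(1)$ as $N\to\infty$, the following holds. Suppose that $X,Y,Z\subset H$ have equal sizes, that $X\cap Y=\emptyset$, that $0\notin Z$ if $H$ is Boolean, and that
\[|X\sd R|+|Y\sd R'|+|Z\sd S|\le N^{1-\gamma},\qquad\Sigma X+\Sigma Y=\Sigma Z.\]
Then some perfect matching between $X$ and $Y$ has $Z$ as its set of sums.
\end{theorem}

The second is obtained by taking the largest color class in the bound of Molloy and Reed on the chromatic index of a hypergraph.

\begin{theorem}[\cite{MR}]\label{th:MR}
Let $\mathcal H$ be an $h$-uniform hypergraph in which each vertex lies in at most $\Delta$ edges, and each pair of vertices in at most $\Delta'$ edges. If $\Delta/\Delta'$ is large in terms of $h$, then $\mathcal H$ has a matching of size at least
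\[\bigl(1-(\Delta'/\Delta)^{1/(2h)}\bigr)\,|E(\mathcal H)|/\Delta.\]
\end{theorem}

Theorem \ref{th:HP} gives no control over the cycles that the matchings create. We merge these cycles with small switching gadgets. This idea is adapted from the sorting networks in \cite[Section 6]{MP}, where the next lemma is proved with fewer missing elements.

\begin{lemma}\label{lem:path}
Let $\gamma>0$, and let $H$ be an abelian group whose order $N$ is large in terms of $\gamma$. Let $V,C\subset H$, with $0\notin C$ if $H$ is Boolean, and let $e,e'\in V$ be distinct. Suppose that
\[|C|=|V|-1\ge N-N^{1-\gamma},\qquad\Sigma C=2\Sigma V-e-e'.\]
Then there is a path with vertex set $V$ and ends $e,e'$ whose set of sums is $C$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\le1/40$. We say that a quantity is \emph{small} if it is $O(N^{1-\gamma})$, and that two sets are \emph{close} if their symmetric difference has small size.

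{\bf Switchers:} Given \emph{terminals} $\tau=(\tau_1,\tau_2,\tau_3,\tau_4)\in H^4$ and $\omega=(x,y,z,u,v)\in H^5$, consider the two directed walks
\begin{gather*}
\tau_1,\ x,\ y+u,\ x+u,\ y+v,\ \tau_3,\\
\tau_2,\ z,\ y+u+v,\ z+v,\ y,\ \tau_4,
\end{gather*}
and also the two directed walks
\begin{gather*}
\tau_1,\ x,\ y+u+v,\ z+v,\ y+u,\ x+u,\ y,\ \tau_4,\\
\tau_2,\ z,\ y+v,\ \tau_3.
\end{gather*}
Both pairs have the same eight interior vertices. They also have the same ten sums, namely
\begin{gather*}
x+y+u,\quad x+y+2u,\quad x+y+u+v,\\
z+y+v,\quad z+y+u+v,\quad z+y+u+2v,\\
x+\tau_1,\quad z+\tau_2,\quad y+v+\tau_3,\quad y+\tau_4.
\end{gather*}
If the twelve vertices are distinct and the ten sums are distinct, we call this configuration a \emph{switcher}, and we call the two pairs of paths its \emph{states}.

We regard the eight interior vertices and the ten sums as affine functions of $\omega$, and call them \emph{roles}. Each of the last four sums has the same linear part as one vertex role, and we call two such roles \emph{twins}. There are fourteen different linear parts. Each has a coefficient equal to $1$, and by inspection any two are linearly independent modulo every prime. Hence prescribing the value of one role leaves $N^4$ choices of $\omega$, and prescribing two roles that are not twins leaves $N^3$ choices.

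{\bf A random partition:} Let $p=1/12$. Take two independent uniformly random partitions $H=R_1\cup\dots\cup R_{12}$ and $H=S_1\cup\dots\cup S_{12}$. Assign the classes $R_5,\dots,R_{12}$ to the vertex roles and $S_3,\dots,S_{12}$ to the sum roles, one class to each role. Say that $\omega$ is \emph{aligned} with $\tau$ if every role takes its value in its own class. With probability $1-o(1)$, the following statements hold for all $\tau\in H^4$ and $h\in H$.
\begin{enumerate}
\item[(a)] The conclusion of Theorem \ref{th:HP}, with $\gamma/2$ in place of $\gamma$, holds for $(R_3,R_4,S_1)$ and for $(R_4,R_1,S_2)$.
\item[(b)] Every class has size $pN\pm N^{0.6}$. For any two different classes $D,D'$ and either choice of sign, at most $p^2N+N^{0.6}$ elements $g\in D$ have $h\pm g\in D'$. If $h\ne0$, then at least $p^2N/2$ elements $g\in S_1$ have $g+h\in S_2$.
\item[(c)] The number of $\omega$ aligned with $\tau$ is $p^{18}N^5\pm N^{4.6}$. At least $p^{18}N^5/2$ choices of $\omega$ give eight distinct interior vertices in $R_4$ and ten distinct sums in $S_1$.
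\item[(d)] Fix a role $\rho$. Count the $\omega$ for which $\rho$ has value $h$, and all roles other than $\rho$ and its possible twin lie in their own classes. There are at most $p^{17}N^4+N^{3.6}$ of these if $\rho$ has no twin, and at most $p^{16}N^4+N^{3.6}$ if it has one.
\end{enumerate}
Statements (b)--(d) follow from the bounded differences inequality and a union bound. Indeed, moving one element to another class changes these counts by $O(1)$, $O(N^4)$ and $O(N^3)$, respectively. For the expectations in (c), note that only $O(N^4)$ choices of $\omega$ make two vertex roles or two sum roles coincide. Fix partitions that satisfy (a)--(d).

{\bf A chain of switchers:} Write $|C|=12k-10+r$ with $0\le r\le11$, so that $|k-pN|$ is small. Greedily choose a rainbow path $F$ in $V\setminus\{e\}$ that starts at $e'$, has $r$ edges, and has its sums in $C$. Let $f$ be its last vertex. Put $b_k=e$, and choose distinct further elements
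\[a_2,\dots,a_k,\qquad b_1,\dots,b_{k-1},\qquad c_1,\dots,c_{k-1}\]
of $V$, so that the three lists are close to $R_1$, $R_2$ and $R_3$, respectively. For $1\le i<k$ we want a switcher with terminals
\[\tau^{(i)}=(b_i,a_{i+1},c_i,b_{i+1}).\]
The interior vertices of these switchers must be distinct unused elements of $V$, and their sums must be distinct elements of $C$ that do not occur on $F$.

Form a $19$-partite hypergraph whose parts are $\{1,\dots,k-1\}$ and disjoint copies of the eighteen assigned classes. For each $i$ and each $\omega$ aligned with $\tau^{(i)}$, it has an edge consisting of $i$ and the values of the eighteen roles. By (c), each $i$ has degree $(1+O(N^{-\gamma}))p^{18}N^5$.

The same upper bound holds for the degree of an element $h$ in the class of a role $\rho$. If $\rho$ has no twin, this follows by summing (d) over $i$. If $\rho$ has a twin, then an index $i$ contributes only when $h\pm g_i$ lies in the class of the twin. Here $g_i$ is the relevant coordinate of $\tau^{(i)}$, and the sign depends only on $\rho$. The $g_i$ are distinct and form a set close to $R_1$, $R_2$ or $R_3$. By (b), at most $p^2N+O(N^{1-\gamma})$ indices contribute, and (d) again gives the bound.

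Any two vertices of the hypergraph lie in at most $N^4$ edges. This is clear if one of them is an index. For two roles that are not twins the count is at most $kN^3$. The values of two twins determine a terminal, and hence determine $i$.

Delete the edges that use an unavailable vertex or sum. The number of unavailable elements in the assigned classes is small, so we lose only an $O(N^{-\gamma})$ proportion of the edges. Theorem \ref{th:MR} now gives suitable switchers for all but a small number of indices. We treat the remaining indices greedily, with vertices from $R_4$ and sums from $S_1$. This is possible by (c), because at each step the unavailable elements of $R_4$ and $S_1$ exclude only $O(N^{5-\gamma})$ choices of $\omega$.

{\bf Using the remaining elements:} Add an auxiliary edge from $e$ to $e'$. Whatever states we choose, the switchers, this edge and $F$ together form $k$ disjoint directed paths from
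\[X=\{b_1,a_2,\dots,a_k\}\qquad\text{to}\qquad Y=\{c_1,\dots,c_{k-1},f\}.\]
They have $11k-9+r$ vertices and, apart from the auxiliary edge, $10(k-1)+r$ edges. So the set $W$ of unused elements of $V$ has size $k$, and the set $Z$ of unused elements of $C$ has size $2k$. The sets $X,Y,W,Z$ are close to $R_1$, $R_3$, $R_4$ and $S_1\cup S_2$, respectively.

The sums along these $k$ paths, including $e+e'$, add up to $2\Sigma(V\setminus W)-\Sigma X-\Sigma Y$. The hypothesis on $\Sigma C$ therefore gives
\[\Sigma Z=\Sigma Y+2\Sigma W+\Sigma X.\]
Split $Z$ into sets $Z_1,Z_2$ of size $k$ that are close to $S_1,S_2$. If $h=\Sigma Y+\Sigma W-\Sigma Z_1$ is nonzero, use (b) to find $g\in Z_1$ with $g+h\in Z_2$, and exchange these two elements. Now $\Sigma Z_1=\Sigma Y+\Sigma W$ and $\Sigma Z_2=\Sigma W+\Sigma X$. By (a), there are perfect matchings from $Y$ to $W$ and from $W$ to $X$ whose sets of sums are $Z_1$ and $Z_2$.

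{\bf Merging the cycles:} Every choice of states now partitions $V$ into directed cycles. Apart from the auxiliary edge, these cycles use each sum in $C$ exactly once. Choose states that minimize the number of cycles. If the two paths of some switcher lay on different cycles, then changing its state would merge those cycles. So each switcher lies on a single cycle. Consecutive switchers share a terminal, and every cycle meets a switcher. Hence there is only one cycle, and deleting the auxiliary edge leaves the required path.
\end{proof}

\subsection{Closing the cycle}

The next lemma allows a few vertices outside the group.

\begin{lemma}\label{lem:cycle}
Let $\gamma>0$, and let $H$ be an abelian group whose order $N$ is large in terms of $\gamma$. Consider a properly colored complete graph on a disjoint union $Q\cup U$, where $Q\subset H$ and each edge $ab$ inside $Q$ has color $a+b$. Put $s=|H\setminus Q|$ and $j=|U|$. Suppose that $s+j\le N^{1-\gamma}$, and that each vertex of $U$ has at least $3N/4$ edges to $Q$ whose colors are not in $H$. Then there is a rainbow Hamilton cycle, unless
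\begin{itemize}
\item $s=j=0$ and $\Sigma H\ne0$, or
\item $H$ is Boolean and $(s,j)\in\{(0,0),(2,0),(3,0),(0,1)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a remark on subset sums. Let $g\in H$ and $1\le t\le N/10$. If $H$ is not Boolean, then some $t$-subset of $H$ has sum $g$. For $t=1$ this is trivial. For $t\ge2$, choose $t-2$ elements freely, and finish with two new elements $x$ and $g'-x$, where $g'$ is the remaining sum. These can be made distinct, because $2x=g'$ has at most $N/2$ solutions. If $H$ is Boolean, then some $t$-subset of $H\setminus\{0\}$ has sum $g$, unless $g=0$ and $t\le2$. The argument is the same, with the first $t-2$ elements chosen so that $g'\ne0$.

Suppose that $j=0$. Outside the listed cases, there is a set $C'\subset H$ with $|C'|=|Q|$ and $\Sigma C'=2\Sigma Q$, and with $0\notin C'$ if $H$ is Boolean. To see this, apply the remark to the omitted elements. There are $s$ of them, and in the Boolean case they must consist of $0$ and $s-1$ nonzero elements with sum zero. Choose distinct $e,e'\in Q$ with $e+e'\in C'$. Apply Lemma \ref{lem:path}, with $\gamma/2$ in place of $\gamma$, to $Q$ and $C'\setminus\{e+e'\}$, and add the edge $ee'$.

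Now let $U=\{u_1,\dots,u_j\}$ with $j\ge1$. Greedily choose a rainbow path
\[q_0,\ u_1,\ q_1,\ \dots,\ u_j,\ q_j\]
with all $q_i\in Q$ and no color in $H$. At each step there are at least $N/2-O(j)$ choices for $q_i$. Let $V=Q\setminus\{q_1,\dots,q_{j-1}\}$. By Lemma \ref{lem:path}, it suffices to find a set $C$ of size $|V|-1=N-s-j$ and sum $2\Sigma V-q_0-q_j$, with $0\notin C$ if $H$ is Boolean. If $H$ is not Boolean, the remark provides one. If $H$ is Boolean, we must omit $s+j-1$ nonzero elements with sum $q_0+q_j\ne0$. This is possible unless $(s,j)=(0,1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:groups}}

\begin{proof}[Proof of Theorem \ref{th:groups}]
Let $n=|A|$ and $\eps=n^{-\alpha}/\alpha$. By Theorem \ref{th:MPS}, we may assume that the coloring by sums is $\eps$-extremal. Translating $A$ does not affect the problem, so by Lemma \ref{lem:coset} we may assume that $|A\sd H|\le11\eps n$ for a finite subgroup $H$. An edge between $A\setminus H$ and $A\cap H$ has its sum outside $H$. Hence Lemma \ref{lem:cycle} applies with $\gamma=\alpha/2$, and shows that $A$ is harmonious unless it is one of the listed sets.

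Conversely, if a subgroup $H$ is harmonious, then $\Sigma H=2\Sigma H$, so $\Sigma H=0$. This excludes the first family. Now let $H$ be Boolean and large. The sums along a rainbow cycle on $A\subset H$ are nonzero and add up to zero. So the other $|H|-1-|A|$ nonzero elements also add up to zero, and their number cannot be $-1$, $1$ or $2$. Finally, a rainbow cycle on $H\cup\{u\}$ contains a path through $H$ that uses every nonzero sum. The two ends of this path then add up to zero, which is impossible because they are distinct.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:main}]
We saw in the introduction that an affinely regular polygon with an even number of vertices has no direction cycle. For the converse, let $P$ be a set of $n$ points in general position, and let $\eps=n^{-\alpha}/\alpha$. By Theorem \ref{th:MPS}, we may assume that the coloring by directions is $\eps$-extremal. Theorem \ref{th:stability} then gives an affinely regular $N$-gon $R$ with $|P\sd R|\le n/100$. Identify both $R$ and its set $D$ of $N$ directions with $\mathbb{Z}_N$, so that the chord $ab$ has direction $a+b$. Put $Q=P\cap R$ and $U=P\setminus R$.

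Fix $u\in U$, and suppose that $q\in Q$ and that $uq$ has direction $d\in D$. If $d=2q$, then the line $uq$ is tangent to the ellipse through $R$, and at most two lines through $u$ are tangent. Otherwise the line also contains the vertex $d-q$, which lies in $R\setminus P$ by general position. Different points $q$ give different lines through $u$. So there are at most $|R\setminus P|+2$ such points $q$, and at least $3N/4$ edges from $u$ to $Q$ have directions outside $D$.

Next we improve the bound on $|P\sd R|$. Every edge with a direction outside $D$ meets $U$, so such a direction has at most $|U|\le n/100$ edges and is not popular. By \eqref{eq:extremal}, $3N|U|/4\le\eps n^2$, and so $|U|\le2\eps n$.

Each direction in $D$ has at least $(N-2)/2-|R\setminus P|\ge n/3$ edges. By \eqref{eq:extremal} again, at most $3\eps n$ of these directions are not popular, and hence
\[N\le\frac{n}{1-\eps}+3\eps n\le(1+5\eps)n.\]
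It follows that
\[|R\setminus Q|+|U|=N-n+2|U|\le9\eps n\le N^{1-\alpha/2}.\]

We can now apply Lemma \ref{lem:cycle} with $H=\mathbb{Z}_N$. This group is not Boolean, so $P$ has a direction cycle unless $P=R$ and $N$ is even.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:space}]
Project the set generically to a plane. The image consists of $n$ points in general position, and two connecting segments are parallel exactly when their images are. Suppose that the image is an affinely regular polygon, and label the original points $p_1,\dots,p_n$ in its cyclic order. Then $p_ip_{i+3}$ is parallel to $p_{i+1}p_{i+2}$ for every $i$. So each point lies in the plane of the preceding three, and the set is coplanar, contrary to assumption. By Theorem \ref{th:main} the image has a direction cycle, and the same ordering works for the original set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHJ} R. Beals, J. A. Gallian, P. Headley, and D. Jungreis, \emph{Harmonious groups}, J. Combin. Theory Ser. A \textbf{56} (1991), 223--238.

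\bibitem{BMMP} C. Bowtell, R. Montgomery, A. M\"uyesser, and A. Pokrovskiy, \emph{A proof of Andersen's rainbow path conjecture for large $n$}, arXiv:2608.06369 (2026).

\bibitem{F} J. J. F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. \textbf{72} (1977), 383--397.

\bibitem{GP} J. E. Goodman and R. Pollack, \emph{On the combinatorial classification of nondegenerate configurations in the plane}, J. Combin. Theory Ser. A \textbf{29} (1980), 220--235.

\bibitem{GT} B. Green and T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. \textbf{50} (2013), 409--468.

\bibitem{J1} R. E. Jamison, \emph{Few slopes without collinearity}, Discrete Math. \textbf{60} (1986), 199--206.

\bibitem{J2} R. E. Jamison, \emph{Direction trees}, Discrete Comput. Geom. \textbf{2} (1987), 249--254.

\bibitem{KP} D. J. Kleitman and R. Pinchasi, \emph{A note on caterpillar-embeddings with no two parallel edges}, Discrete Comput. Geom. \textbf{33} (2005), 223--229.

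\bibitem{MM} M. Maamoun and H. Meyniel, \emph{On a problem of G. Hahn about coloured Hamiltonian paths in $K_{2^t}$}, Discrete Math. \textbf{51} (1984), 213--214.

\bibitem{MR} M. Molloy and B. Reed, \emph{Near-optimal list colorings}, Random Structures Algorithms \textbf{17} (2000), 376--402.

\bibitem{MPS} R. Montgomery, A. Pokrovskiy, and B. Sudakov, \emph{Decompositions into spanning rainbow structures}, Proc. Lond. Math. Soc. \textbf{119} (2019), 899--959.

\bibitem{MP} A. M\"uyesser and A. Pokrovskiy, \emph{A random Hall--Paige conjecture}, Invent. Math. \textbf{240} (2025); arXiv:2204.09666.

\bibitem{Pi} C. Pilatte, \emph{On the sets of $n$ points forming $n+1$ directions}, Electron. J. Combin. \textbf{27} (2020); arXiv:1811.01055.

\bibitem{So} J. Solymosi, \emph{On the structure of pointsets with many collinear triples}, arXiv:2206.00889 (2022).

\bibitem{S} Z.-W. Sun, \emph{Some new problems in additive combinatorics}, Nanjing Univ. J. Math. Biquarterly \textbf{36} (2019), 134--155.

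\bibitem{U} P. Ungar, \emph{$2N$ noncollinear points determine at least $2N$ directions}, J. Combin. Theory Ser. A \textbf{33} (1982), 343--347.

\end{thebibliography}

\end{document}
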